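\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\On}{\mathcal O_n}
\newcommand{\bX}{\mathbf X}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sing}{Sing}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{comments}{Comments}

\title{Tangent algebras of analytic germs via double brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hauser and M\"uller showed that the Lie algebra of vector fields tangent to an analytic germ determines the germ. We prove this by squaring an identity for double brackets and comparing orders of differential operators. Their assumptions of continuity and of ambient dimension at least three are not needed. The same identity gives a short proof of their Lie theoretic description of all tangent algebras.
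\end{abstract}

\maketitle

The vector fields tangent to an analytic germ form both a Lie algebra and a module over the ring of functions. The germ is easily read off once the module structure is known. The difficulty in the theorems of Hauser and M\"uller \cite{HM1} is to see this structure in the bracket. In this note a single formula does that.

Let $\On$, $n\ge1$, be the ring of analytic function germs on $(\C^n,0)$ and put $\D=\Der\On$. Germs $X\subset(\C^n,0)$ are reduced and may be reducible. The \emph{tangent algebra} of a germ $X$ with ideal $I_X$ is
\[
\D_X=\{D\in\D : D(I_X)\subset I_X\}.
\]
It is a Lie subalgebra and a nonzero submodule of $\D$.

For $f\in\On$ and $D\in\D$ consider the operator
\[
Q_{f,D}=\ad(f^2D)\ad(D)-2\ad(fD)^2+\ad(D)\ad(f^2D).
\]
The formula in question is
\begin{equation}\label{Q}
Q_{f,D}(E)=-4\,D(f)\,E(f)\,D\qquad(E\in\D).
\end{equation}
To check it, put $u=D(f)$, $v=E(f)$, $C=[D,E]$ and combine the expansions
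\begin{align*}
[f^2D,[D,E]]&=f^2[D,C]-2fC(f)D,\\
[fD,[fD,E]]&=f^2[D,C]+fuC+\bigl(uv-fD(v)-fC(f)\bigr)D,\\
[D,[f^2D,E]]&=f^2[D,C]+2fuC-2\bigl(uv+fD(v)\bigr)D.
\end{align*}

Formulas of this kind are familiar, and no novelty is claimed for \eqref{Q}. Relatives occur in Grabowski's work on ideals \cite G, in the Kaliman--Kutzschebauch formula (see \cite[Lemma 2.1]{AR}), and in the differentiators of Billig and Futorny \cite{BF}. The appendix of \cite B, credited there to ChatGPT, recovers the module structure from the adjoint action in order to prove finite generation. Our point is that the \emph{square} of $Q_{f,D}$ is again an operator of the same form, up to a constant, and that this forces Lie isomorphisms to be semilinear.

The theorems are numbered as in \cite{HM1}. The main one is Theorem 2. Its proof in \S4 needs from the other sections only the elementary formula \eqref{I}.

\section{The bracket detects tangent algebras}

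We recall the terminology of \cite{HM1}. A subalgebra $A$ of a Lie algebra $B$ is \emph{balanced} if no nonzero ideal of $B$ lies in $A$, while some nonzero $a\in A$ satisfies $[a,B]\subset A$ and $[[a,B],B]\subset A$. Maximal balanced subalgebras are also called \emph{maximal visible}. One calls $A$ \emph{visible} in $B$ if it is reached from $B$ by passing $m\ge0$ times to a maximal balanced subalgebra, and \emph{geometric} in $B$ if it is visible in every intermediate subalgebra. For a finite family $\bX$ of germs write $\D_\bX=\bigcap_{X\in\bX}\D_X$. Let $\D_0$ be the tangent algebra of the origin.

\begin{theorem}
Let $A$ be a subalgebra of $\D$.

{\rm(a)} $A$ is visible in $\D$ if and only if $A=\D_\bX$ for a finite family $\bX$.

{\rm(b)} $A$ is maximal visible in $\D$ if and only if $A=\D_X$ for a smooth germ $X\ne\emptyset,(\C^n,0)$.

{\rm(c)} $A$ is maximal visible in $\D_0$ if and only if $A=\D_0\cap\D_X$ for an irreducible germ $X$ with $0<\dim X<n$ and $\Sing X\subset\{0\}$.

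{\rm(d)} $A$ is geometric in $\D$ if and only if $A=\D_X$ for some germ $X$.
\end{theorem}

\begin{comments}
(i) If $X$ in (c) is singular, then $\D_0\cap\D_X=\D_X$, which is the form printed in \cite{HM1}. Smooth $X$ have to be admitted too, and for them the intersection is needed. Indeed, for a line $L$ in the plane, $\D_0\cap\D_L$ is maximal visible in $\D_0$, but by \eqref{I} it is not the tangent algebra of a single germ.

(ii) The plan of \S3, with its integral varieties and iterated singular loci, is that of Hauser and M\"uller; see also \cite{HM2}. Formula \eqref{Q} supplies the link between balanced subalgebras and varieties, which \cite{HM1} states without proof.
\end{comments}

\section{Every isomorphism of tangent algebras comes from the germs}

An automorphism $\phi$ of $(\C^n,0)$ acts on functions by $\phi^*f=f\circ\phi$ and on vector fields by conjugation with $\phi^*$. If $\phi(X)=Y$, it carries $\D_Y$ onto $\D_X$.

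\begin{theorem}
Let $X,Y\subset(\C^n,0)$ be nonempty germs and let $\Phi\colon\D_Y\to\D_X$ be an isomorphism of complex Lie algebras. Then exactly one automorphism $\phi$ of $(\C^n,0)$ satisfies $\Phi(D)=\phi^*\circ D\circ(\phi^*)^{-1}$ for all $D\in\D_Y$, and it maps $X$ onto $Y$.
\end{theorem}

The weighted homogeneous case goes back to Omori \cite O. Hauser and M\"uller obtain the theorem for $n\ge3$ and isomorphisms of topological Lie algebras. Like them, we look for the identity $\Phi(fD)=\phi^*(f)\Phi(D)$. They reach it by writing $\On D$, for a dense set of $D$ in $I_X\D$, as an intersection of tangent algebras, applying a relative form of Theorem 1, and passing to limits. Here one computation, valid for every $D$, replaces these three steps.

The closest algebraic result is that of Skryabin \cite{Sk}, which we know from \cite[Theorem 1]{GP}. It treats Lie algebras $L\subset\Der R$ that are $R$-modules and satisfy $L(R)=R$. This hypothesis fails for $\D_X$ whenever all tangent fields vanish at $0$, for instance at an isolated singularity. Siebert \cite{Si} treats normal affine varieties by reconstructing their points. Iterated commutators with functions, used below, are the standard way to extract a principal symbol; Grabowski and Poncin \cite{GP} apply them to Lie algebras of differential operators.

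\section{Proof of Theorem 1}

We begin with an observation of Seidenberg \cite{Se}: a derivation $D$ that preserves an ideal $I$ preserves each minimal prime $P$ of $I$. Indeed, given $f\in P$, take $k\ge 1$ minimal such that $uf^k\in I$ for some $u\notin P$. Then
\[
ku^2D(f)f^{k-1}=uD(uf^k)-D(u)uf^k\in I,
\]
and minimality forces $D(f)\in P$. In particular $D$ preserves $\sqrt I$, and $\D_X$ is the intersection of the tangent algebras of the components of $X$.

Following \cite{HM1}, attach to a linear subspace $A\subset\D$ the ideal
\[
I(A)=\{g\in\On: g\D\subset A\}
\]
and its zero set $X(A)$, the \emph{integral variety}. The map $A\mapsto X(A)$ reverses inclusions and turns finite intersections into unions. We have
\begin{equation}\label{I}
I(\D_X)=I_X\qquad\text{for }X\ne(\C^n,0).
\end{equation}
The inclusion $\supset$ is clear. Conversely, let $g\in I(\D_X)$ and let $W$ be a component of $X$. Choose $f\ne0$ of minimal order in $I_W$. Some $\partial_if$ has smaller order and so is not in $I_W$. Since $g\partial_i\in\D_X\subset\D_W$, we have $g\,\partial_if\in I_W$, whence $g\in I_W$. This proves \eqref{I}.

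If $[D,A]\subset A$, the rule $D(g)F=[D,gF]-g[D,F]$ shows that $D$ preserves $I(A)$. Hence
\begin{equation}\label{N}
[D,A]\subset A\quad\Longrightarrow\quad D\in\D_{X(A)}.
\end{equation}
In particular $A\subset\D_{X(A)}$ for every subalgebra $A$.

We also use two standard facts. First, $\D_X\subset\D_{\Sing X}$, because local flows preserving $X$ preserve its singular locus. Second, for irreducible $V,W\ne(\C^n,0)$,
\begin{equation}\label{S}
\D_W\subset\D_V\quad\Longrightarrow\quad V=W\ \text{ or }\ V\subset\Sing W.
\end{equation}
Here $V\subset W$ by \eqref{I}. If $V\not\subset\Sing W$, there are points $p\in V$ arbitrarily near $0$ at which both varieties are smooth. By coherence, generators of $\D_W$ span $T_pW$. They are tangent to $V$, so $\dim V=\dim W$ and $V=W$.

Call a subspace $A$ \emph{large} if $I(A)\ne0$. In the next three lemmas $B$ is a large subalgebra of $\D$.

\begin{lemma}
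A subspace $A\subset\D$ containing $[[a,B],B]$ for some nonzero $a\in\D$ is large.
\end{lemma}

\begin{proof}
Take $0\ne h\in I(B)$ and a coordinate $f=x_i$ with $a(f)\ne0$. By \eqref{Q}, $a(f)D(f)D\in A$ for all $D\in h\D$. Polarizing gives
\[
a(f)\bigl(D(f)E+E(f)D\bigr)\in A\qquad(D,E\in h\D).
\]
For any $F\in\D$, put $D=h\partial_i$ and $E=h\bigl(F-\frac12F(f)\partial_i\bigr)$. The result is $a(f)h^2F\in A$.
\end{proof}

\begin{lemma}
A subalgebra $A\subset B$ is balanced if and only if it is large and $X(A)\ne X(B)$.
\end{lemma}

\begin{proof}
A balanced $A$ is large by Lemma 1. If $X(A)=X(B)=Z$, then $A$ contains $I_Z^k\D$ for some $k$. By \eqref{N} this is a nonzero ideal of $B$, which is excluded.

Conversely, let $0\ne g\in I(A)$. Then $a=g^3\partial_1$ and its single and double brackets with $B$ lie in $g\D\subset A$. Suppose that $A$ contains an ideal $N\ne0$ of $B$. Then $N$ is large by Lemma 1, and $B\subset\D_{X(N)}$ by \eqref{N}. Now \eqref{I} gives $X(N)\subset X(B)\subset X(A)\subset X(N)$, so $X(A)=X(B)$.
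\end{proof}

\begin{lemma}
The maximal balanced subalgebras of $B$ are the algebras $B\cap\D_W$, where $W\ne(\C^n,0)$ is irreducible, $W\not\subset X(B)$ and $\Sing W\subset X(B)$.
\end{lemma}

\begin{proof}
Let $V,W$ range over the irreducible germs $\ne(\C^n,0)$ not contained in $X(B)$. The algebra $B_W=B\cap\D_W$ has integral variety $X(B)\cup W$, so it is balanced by Lemma 2. Every balanced $A$ lies in some $B_W$: take a component $W$ of $X(A)$ not contained in $X(B)$. It remains to find the maximal ones among the $B_W$.

If $\Sing W\not\subset X(B)$, take for $V$ a component of $\Sing W$ not contained in $X(B)$. Then $B_W\subset B_V$, and the inclusion is strict because the integral varieties differ.

Now let $\Sing W\subset X(B)$ and $B_W\subset B_V$. Choose $g\in I(B)\setminus I_V$. Then $g\D_W\subset B_W\subset\D_V$. Since $I_V$ is prime, $\D_W\subset\D_V$, and \eqref{S} gives $V=W$.
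\end{proof}

Parts (b) and (c) of the theorem are the cases $B=\D$ and $B=\D_0$ of Lemma 3. Repeated use of the lemma shows that every visible subalgebra of $\D$ is some $\D_\bX$.

Conversely, let $\bX$ be given. We may replace a member $(\C^n,0)$ by $\emptyset$, which has the same tangent algebra. List the distinct irreducible components of the members of $\bX$ and of their iterated singular loci as $W_1,\dots,W_r$, in order of nondecreasing dimension. Then $\D_\bX=\bigcap\D_{W_k}$. Starting from any large subalgebra $B_0$, put $B_k=B_{k-1}$ if $W_k\subset X(B_{k-1})$, and $B_k=B_{k-1}\cap\D_{W_k}$ otherwise. Then
\[
X(B_k)=X(B_0)\cup W_1\cup\dots\cup W_k.
\]
Thus $\Sing W_k\subset X(B_{k-1})$, and $B_r$ is visible in $B_0$ by Lemma 3. For $B_0=\D$ no $W_k$ is skipped, so $B_r=\D_\bX$. This proves (a).

For (d), take $\bX=\{X\}$ and any subalgebra $B_0\supset\D_X$. Then $\D_X\subset B_r$ and $X(B_r)=X$, so $B_r=\D_X$ by \eqref{N}. Hence $\D_X$ is geometric. Conversely, a geometric $A$ is large by (a), and it is visible in $\D_{X(A)}$. These two algebras have the same integral variety. By Lemma 2 each passage to a balanced subalgebra enlarges the integral variety, so $A=\D_{X(A)}$. \qed

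\section{Proof of Theorem 2}

Let $K$ be the field of fractions of $\On$.

\smallskip
\emph{Step 1: a quadratic relation.}
Fix $f\in\On$ and $0\ne D\in\D_Y$, and put $F_k=\Phi(f^kD)$. We have
\[
Q_{f,D}^{\,2}=-4\,Q_{f,D(f)D},
\]
since by \eqref{Q} both sides send $E$ to $16\,D(f)^3E(f)D$. This is a relation among adjoint operators of elements of $\D_Y$, so $\Phi$ transports it to $\D_X$. Therefore the operator
\[
T=\bigl(\ad F_2\ad F_0-2(\ad F_1)^2+\ad F_0\ad F_2\bigr)^2
\]
on $\D_X$ is a $\C$-linear combination of products of only \emph{two} adjoint operators.

Its symbol of order four must then vanish. Explicitly, let functions act on $\D_X$ by multiplication. For $s\in\On$ consider the derivation $\delta(U)=U\circ s-s\circ U$ of the algebra $\operatorname{End}_\C\D_X$. It sends $\ad F$ to the function $F(s)$, and it kills functions. By the Leibniz rule, $\delta^4$ kills products of two adjoint operators and sends $\ad G_1\cdots\ad G_4$ to $24\,G_1(s)\cdots G_4(s)$. Hence
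\[
0=\delta^4(T)=24\bigl(2F_0(s)F_2(s)-2F_1(s)^2\bigr)^2
\]
as operators on $\D_X$. This module is nonzero and torsion free over the domain $\On$, so
\begin{equation}\label{R}
F_0(s)F_2(s)=F_1(s)^2\qquad\text{for all }s\in\On.
\end{equation}

\smallskip
\emph{Step 2: $\Phi$ is semilinear.}
Choose $t\in\On$ with $F_0(t)\ne0$. Applying \eqref{R} to $s+\xi t$ gives
\[
\bigl(F_0(s)+\xi F_0(t)\bigr)\bigl(F_2(s)+\xi F_2(t)\bigr)=\bigl(F_1(s)+\xi F_1(t)\bigr)^2
\]
for all $\xi\in\C$, hence identically in $K[\xi]$. Setting $\xi=-F_0(s)/F_0(t)$ yields $F_1(s)=F_0(s)F_1(t)/F_0(t)$ for all $s$. Thus for every $f$ there is a unique $\chi_D(f)\in K$ with
\[
\Phi(fD)=\chi_D(f)\,\Phi(D).
\]
Relation \eqref{R} now says that $\chi_D(f^2)=\chi_D(f)^2$.

The factor does not depend on $D$. Clearly $\chi_{-D}=\chi_D$. If $D,E$ and $D+E$ are nonzero, let $a,b,c$ be the values of $\chi_D,\chi_E,\chi_{D+E}$ at $f$. Additivity of $\Phi$ gives
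\[
(a-c)\Phi(D)+(b-c)\Phi(E)=0,\qquad(a^2-c^2)\Phi(D)+(b^2-c^2)\Phi(E)=0.
\]
Subtracting $b+c$ times the first equation from the second, we find $(a-c)(a-b)=0$. If $a=c$, the first equation gives $b=c$. So $a=b$ in either case, and there is one map $\chi\colon\On\to K$ with
\begin{equation}\label{L}
\Phi(fD)=\chi(f)\,\Phi(D)\qquad(f\in\On,\ D\in\D_Y).
\end{equation}
It is immediate from \eqref{L} that $\chi$ is a homomorphism of $\C$-algebras.

\smallskip
\emph{Step 3: $\chi$ is an automorphism inducing $\Phi$.}
By \eqref{L}, multiplication by $\chi(f)$ preserves the nonzero, finitely generated, torsion free module $\D_X$. So $\chi(f)$ is integral over $\On$, and it lies in $\On$ because this ring is normal. The same construction for $\Phi^{-1}$ gives an inverse of $\chi\colon\On\to\On$. Applying $\Phi$ to $[D,fD]=D(f)D$, we obtain
\[
\Phi(D)\bigl(\chi(f)\bigr)\cdot\Phi(D)=\chi\bigl(D(f)\bigr)\cdot\Phi(D).
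\]
Hence $\Phi(D)=\chi\circ D\circ\chi^{-1}$. Any automorphism of $\On$ inducing $\Phi$ satisfies \eqref{L} and therefore equals $\chi$.

\smallskip
\emph{Step 4: the germs correspond.}
Like every $\C$-algebra automorphism of $\On$, the map $\chi$ is $\phi^*$ for a unique automorphism $\phi$ of $(\C^n,0)$. Conjugation by $\chi$ carries $g\D$ onto $\chi(g)\D$ and $\D_Y$ onto $\D_X$, so $\chi(I(\D_Y))=I(\D_X)$. If these are the unit ideal, then \eqref{I} shows that the nonempty germs $X$ and $Y$ are both $(\C^n,0)$. Otherwise \eqref{I} gives $\phi^*(I_Y)=I_X$. In both cases $\phi(X)=Y$. \qed

\smallskip
Steps 1--3 use nothing analytic. They apply unchanged to a Lie isomorphism between nonzero, finitely generated modules of derivations, closed under the bracket, of any two normal domains over $\C$. So they also reprove Siebert's theorem \cite{Si} for normal complex affine varieties. They show as well that a normal germ $X$ of positive dimension is determined by the abstract Lie algebra $\Der\mathcal O_X$. For isolated hypersurface singularities of dimension at least three and bicontinuous isomorphisms, this is the theorem of \cite{HM3}.

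\end{document}
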